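\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbf K}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\crit}{d_{\operatorname{crit}}}

\title[Symplectic invariance of the positive critical point]{The positive critical point is a symplectic invariant}
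\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Judd and Rietsch proved that the mirror Laurent polynomial of a compact toric symplectic manifold has exactly one positive critical point over the field of generalised Puiseux series. Its valuation picks out a `central' Lagrangian torus fiber, and they asked what distinguishes this fiber from the other non-displaceable ones. We show that the character of quantum cohomology defined by the positive critical point does not depend on the toric structure. It follows that the central fibers of any two toric structures intersect, and that the central fiber cannot be displaced by any symplectomorphism. The last statement was proved for monotone toric manifolds by Entov and Polterovich. We need no monotonicity, Fano or rationality hypothesis.

For a generic symplectic class we identify the positive character among all characters in terms of quantum cohomology alone. The main step is a non-archimedean residue estimate, which recovers the successive disc areas of a toric fiber from the quantum product and the Poincar\'e pairing.

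As an application, every compact toric symplectic manifold carries a canonical symplectic quasi-state and a canonical Calabi quasimorphism, both invariant under the full symplectomorphism group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{s:intro1}
Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2r$. A \emph{toric structure} on $X$ is an effective Hamiltonian action of an $r$-torus with moment map $\mu$. Write its moment polytope as
\[
P=\{d\in\R^r\mid \ell_i(d):=c_i+\langle v_i,d\rangle\ge0,\ i=1,\dots,n\},
\]
where the $v_i$ are the primitive inward normals of the facets. Judd and Rietsch \cite{JR} showed that $W=\sum_i t^{c_i}x^{v_i}$ has a unique positive critical point over the field $\KK$ of generalised Puiseux series. Its valuation $\crit$ is an interior point of $P$. We call $\mu^{-1}(\crit)$ the \emph{central fiber}.

One symplectic manifold can carry many toric structures with inequivalent polytopes \cite{McD2,Fan}. Our first theorem relates them.

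\begin{theorem}\label{t:intersect}
The central fibers of any two toric structures on $(X,\omega)$ intersect. In particular, if $L$ is a central fiber, then $\phi(L)\cap L\neq\emptyset$ for every symplectomorphism $\phi$ of $X$.
\end{theorem}

Non-vanishing of Floer cohomology is not enough for this conclusion; see Example~\ref{ex:swap}. The reason behind the theorem is algebraic. Fukaya, Oh, Ohta and Ono identify the characters $QH(X)\to\KK$ of the small quantum cohomology with the critical points of a potential $\W$, which is $W$ plus possibly infinitely many correction terms. The positive critical point persists under these corrections. We denote its character by $\chi_+$.

\begin{theorem}\label{t:character}
The character $\chi_+:QH(X)\to\KK$ is the same for all toric structures on $(X,\omega)$.
\end{theorem}

To prove this we have to recognise $\chi_+$ without seeing the polytope. Attach to $d\in P$ its \emph{profile} $s_1(d)\le\dots\le s_r(d)$, where $s_k(d)$ is the least $\varepsilon$ for which the $v_i$ with $\ell_i(d)\le\varepsilon$ span a space of dimension at least $k$. The point $\crit$ is the only one with lexicographically largest profile. We show that for generic $[\omega]$ the profile of \emph{every} critical point can be computed from its character, using only the quantum product, the Poincar\'e pairing and the subspace $H^2(X)$. This is Theorem~\ref{t:profile}. It leads to an intrinsic description of $\chi_+$ for generic $[\omega]$, Theorem~\ref{t:intrinsic}. Real analytic continuation then gives Theorem~\ref{t:character} for all $[\omega]$.

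\subsection{}\label{s:background}
We describe the earlier work on which this paper builds. Fukaya, Oh, Ohta and Ono \cite{FOOO1} constructed the central point by successive maximisation, see also McDuff \cite{McD1}, and proved that its fiber cannot be displaced by a \emph{Hamiltonian} diffeomorphism. Judd and Rietsch identified this point as the valuation of the unique positive critical point. Since other fibers can be non-displaceable too, they asked for special properties which characterise the central one \cite[Section~1.3.2]{JR}. Theorem~\ref{t:intrinsic} and Corollary~\ref{c:characterise} are our answer.

The closest precursor of Theorem~\ref{t:intersect} is due to Entov and Polterovich \cite{EP2}. They proved that the special fiber of a \emph{monotone} toric manifold cannot be displaced by any symplectomorphism. In that case all idempotents of quantum cohomology lead to the same fiber. In general different idempotents lead to different fibers, and one has to rule out that a symplectomorphism exchanges them. The passage from Theorem~\ref{t:character} to Theorem~\ref{t:intersect} through superheavy sets is their method.

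The closest precursor of Theorem~\ref{t:character} concerns Galkin's conifold point \cite{Gal}. For a toric Fano manifold the conifold value is the growth rate of the regularised quantum period, and is therefore a symplectic invariant \cite{GHIKLS}. This rests on having a Laurent polynomial mirror with non-negative coefficients. For a general toric manifold we have no control over the signs of the corrections, and they can have smaller valuation than the terms of $W$ which locate $\crit$.

Finally, Gonz\'alez and Woodward \cite{GW} decomposed the quantum cohomology of a toric variety according to the steps of its minimal model program. Theorem~\ref{t:profile} goes in the opposite direction: it starts from an idempotent and recovers tropical data of the corresponding fiber.

\subsection{}\label{s:applicationsintro}
There are two further consequences.

\subsubsection{}
Calabi quasimorphisms in the sense of \cite{EP1} exist on every compact toric manifold \cite{Ush,FOOO3}. Their construction involves the choice of a field factor of a possibly deformed quantum cohomology ring. Theorem~\ref{t:character} supplies a choice which depends only on $(X,\omega)$. We obtain a quasi-state and a Calabi quasimorphism invariant under all symplectomorphisms (Corollary~\ref{c:quasistate}).

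\subsubsection{}
The profile of $\crit$, which is read off from the polytope, is an invariant of the underlying symplectic manifold (Corollary~\ref{c:numerical}). Its first entry is the maximum of the tropicalisation of $W$.

\medskip
We do not address the conjecture, also recalled in \cite{JR}, that a monotone toric manifold has only one non-displaceable fiber. Our results are confined to manifolds which admit a toric structure.

\subsection{}
Section~\ref{s:potential} states the results we quote and constructs $\chi_+$. Section~\ref{s:theorems} gives the main theorems in precise form. Section~\ref{s:generic} proves them for generic symplectic classes, and Section~\ref{s:general} treats arbitrary classes. The symplectic consequences, including Theorem~\ref{t:intersect}, are derived in Section~\ref{s:symplectic}.

\section{The potential function and its positive critical point}\label{s:potential}

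\subsection{Notation}
Let $\KK$ be the field of series $\sum a_\nu t^\nu$ with complex coefficients and real exponents tending to $+\infty$. It is complete and algebraically closed. We write $\Val$ for the least exponent of a series, or of a vector of series, $\OO$ for the valuation ring and $\m$ for its maximal ideal. A series is \emph{positive} if its leading coefficient lies in $\R_{>0}$.

Fix a toric structure on $X$. We have dual lattices $M$ and $N$ with $v_i\in M$ and $P\subset N_\R$. Let $D_i\in H^2(X;\Z)$ be the classes of the toric divisors, and normalise $\mu$ so that $[\omega]=\sum c_iD_i$. The $D_i$ generate $H^*(X)$, and $c_1(X)=\sum D_i$. Pairing with the $D_i$ identifies $H_2(X;\Z)$ with $\{\alpha\in\Z^n\mid\sum\alpha_iv_i=0\}$.

Let $T$ be the algebraic torus with character lattice $M$. A point $x\in T(\KK)$ has a valuation $\Val(x)\in N_\R$, and is called positive if all $x^v$ are positive. Put
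\[
z_i=t^{c_i}x^{v_i},\qquad \U=\{x\in T(\KK)\mid \Val z_i(x)>0\text{ for all }i\}.
\]
Thus $\U$ consists of the points whose valuation is interior to $P$. We write $\bar z_i$ for the leading coefficient of $z_i(x)$. For $u\in N$ let $\partial_u$ be the derivation with $\partial_ux^v=\langle v,u\rangle x^v$.

Let $QH(X)$ be $H^*(X;\KK)$ with the small quantum product $*$, in which a curve class $\alpha$ has weight $t^{\omega(\alpha)}$. The subring $H^*(X;\OO)$ reduces modulo $\m$ to the classical cohomology ring. By Nakayama's lemma it is generated over $\OO$ by the $D_i$. The Poincar\'e pairing equals $\int_Xa*b$, and it is perfect over $\OO$. A \emph{character} is a homomorphism of unital $\KK$-algebras $QH(X)\to\KK$.

\subsection{The results of Fukaya, Oh, Ohta and Ono}
The potential function has the form
\begin{equation}\label{e:potential}
\W=\sum_{i=1}^nz_i+\sum_\beta n_\beta z^\beta ,\qquad n_\beta\in\Q;
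\end{equation}
see \cite[Theorem~4.6 and Section~11]{FOOO1}. Here $\beta\in\Z^n$ satisfies $\sum\beta_i=1$ and can be written as $\beta=\alpha+m$, where $\alpha$ is a non-zero sum of classes of holomorphic spheres and $m\in\Z_{\ge0}^n$. We fix one such decomposition for each $\beta$, so that $z^\beta=t^{\omega(\alpha)}z^m$. Only finitely many $\beta$ have $\omega(\alpha)$ below a given bound, so $\W$ converges on $\U$. The number $n_\beta$ is a virtual count of stable holomorphic discs. It depends on the complex toric manifold, that is on the fan, and not on the K\"ahler class. We call the terms $n_\beta z^\beta$ \emph{corrections}. Set
\[
f_i=z_i+\sum_\beta\beta_in_\beta z^\beta,\qquad G=\sum_if_iv_i,\qquad J=\det(\partial_{u_j}\partial_{u_k}\W)_{j,k},
\]
where $u_1,\dots,u_r$ is any basis of $N$. Then $\partial_u\W=\langle G,u\rangle$. By a \emph{critical point} we always mean a zero $p$ of $G$ in $\U$. It is non-degenerate if $J(p)\ne0$.

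\begin{theorem}[{\cite[Theorem~1.1.1 and Section~1.3]{FOOO2}}]\label{t:ks}
There is a bijection $p\mapsto\chi_p$ from the critical points of $\W$ to the characters of $QH(X)$, determined by $\chi_p(D_i)=f_i(p)$. If $p$ is non-degenerate, then the local factor of $QH(X)$ at $\chi_p$ is the field $\KK$.
\end{theorem}

Let $e$ be the unit of a field factor of $QH(X)$. The spectral invariants of $e$ define a symplectic quasi-state $\zeta_e:C^0(X)\to\R$ and a homogeneous Calabi quasimorphism on $\widetilde{\operatorname{Ham}}(X)$. Their definition makes no reference to a toric structure. A closed set $L$ is \emph{superheavy} for $\zeta_e$ if
\begin{equation}\label{e:superheavy}
\min_LH\le\zeta_e(H)\le\max_LH\qquad\text{for all }H\in C^0(X).
\end{equation}

\begin{theorem}[{\cite[Theorems~1.1 and~1.6, and Part~5]{FOOO3}}]\label{t:heavy}
Let $p$ be a non-degenerate critical point and let $e$ be the unit of its field factor. Then $\mu^{-1}(\Val p)$ is superheavy for $\zeta_e$.
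\end{theorem}

\subsection{Leading terms}
For $d\in N_\R$ we call $\ell_i(d)$ the \emph{level} of the index $i$, and put
\[
I_\varepsilon=\{i\mid\ell_i(d)=\varepsilon\},\qquad B_{<\varepsilon}=\operatorname{Span}_\C\{v_i\mid\ell_i(d)<\varepsilon\}\subseteq M_\C .
\]
The space $B_{\le\varepsilon}$ is defined in the same way. For $x\in\U$ we use this notation with $d=\Val(x)$, so that the level of $i$ is $\Val z_i(x)$.

\begin{defn}[Profile]
The \emph{profile} of $d$ is $s(d)=(s_1,\dots,s_r)$, where $s_k=\min\{\varepsilon\mid\dim B_{\le\varepsilon}\ge k\}$. A basis $u_1,\dots,u_r$ of $N$ is \emph{adapted} to $d$ if, for every $\varepsilon$, the $u_k$ with $s_k\ge\varepsilon$ span $B_{<\varepsilon}^\perp$.
\end{defn}

Adapted bases exist because the subspaces $B_{<\varepsilon}$ are rational. Using one, define
\[
J_\varepsilon(x)=\det\Big(\sum_{i\in I_\varepsilon}\bar z_i\langle v_i,u_j\rangle\langle v_i,u_k\rangle\Big)_{s_j=s_k=\varepsilon}\in\C,
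\]
an empty determinant being $1$. This number depends only on the leading terms of those $z_i(x)$ whose level is at most $\varepsilon$.

\begin{lemma}\label{l:leading}
Let $x\in\U$.
\begin{enumerate}
\item For every $\varepsilon$, the image of $G(x)$ in $(M_\C/B_{<\varepsilon})\otimes\KK$ is $t^\varepsilon\sum_{i\in I_\varepsilon}\bar z_iv_i$ plus terms of higher order.
\item $J(x)\in t^{s_1+\dots+s_r}\big(\prod_\varepsilon J_\varepsilon(x)+\m\big)$.
\item Let $x'\in\U$ be another point and $\delta=\min_i\Val(z_i(x)-z_i(x'))$. Then $f_i(x)-f_i(x')\equiv z_i(x)-z_i(x')\pmod{t^\delta\m}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A correction contributes $n_\beta t^{\omega(\alpha)}z^m\sum_im_iv_i$ to $G$. If $t^{\omega(\alpha)}z^m$ has valuation at most $\varepsilon$, then every $i$ with $m_i>0$ has level less than $\varepsilon$, so $\sum m_iv_i\in B_{<\varepsilon}$. This proves (1).

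Take an adapted basis. For the same reason, every term of $t^{-s_k}\partial_{u_k}\W$ has valuation $\ge0$ at $x$, and the terms of valuation $0$ are $t^{-s_k}z_i\langle v_i,u_k\rangle$ with $i\in I_{s_k}$. Hence
\begin{equation}\label{e:reducedhessian}
t^{-s_k}\partial_{u_j}\partial_{u_k}\W(x)\equiv\sum_{i\in I_{s_k}}\bar z_i\langle v_i,u_j\rangle\langle v_i,u_k\rangle\pmod\m .
\end{equation}
The right side vanishes when $s_j>s_k$. So this matrix is block triangular, and (2) follows.

For (3), note that $z^m(x)-z^m(x')\in t^\delta\OO$, while $\omega(\alpha)$ is bounded below by a positive constant.
\end{proof}

By (1), if $\Val G(x)>\varepsilon$ then $x$ satisfies the \emph{leading equation} at level $\varepsilon$,
\begin{equation}\label{e:leading}
\sum_{i\in I_\varepsilon}\bar z_iv_i\in B_{<\varepsilon}.
\end{equation}

\subsection{The positive critical point}
For $\gamma\in\R_{>0}^n$ let $\W_\gamma$ and $f_{i,\gamma}$ be obtained by taking $z_i=\gamma_it^{c_i}x^{v_i}$ in the formulas above. Lemma~\ref{l:leading} holds for them without change. For positive points, the equations \eqref{e:leading} amount to the tropical critical conditions together with the critical coefficient conditions of \cite{JR}. We use their solution in the following form.

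\begin{theorem}[{\cite[Section~4]{JR}}]\label{t:JR}
For each $\gamma\in\R_{>0}^n$ there is exactly one point $yt^d$, with $y\in T(\R_{>0})$ and $d\in N_\R$, which satisfies \eqref{e:leading} for all $\varepsilon$. Its valuation $d=\crit$ is independent of $\gamma$ and lies in the interior of $P$.
\end{theorem}

Recall that a \emph{Nash function} is a real analytic function with semialgebraic graph. The lifting argument below is of the same kind as those in \cite{FOOO1,JR}. We give it because we need the dependence on $\gamma$.

\begin{prop}\label{p:positive}
The potential $\W_\gamma$ has a unique positive critical point $p_+(\gamma)$. It is non-degenerate and has valuation $\crit$. Its coordinates are series whose exponents lie in a discrete set independent of $\gamma$, and whose coefficients are Nash functions of $\gamma\in\R_{>0}^n$.
\end{prop}

\begin{proof}
A positive critical point must have the leading term $y_0(\gamma)t^{\crit}$ given by Theorem~\ref{t:JR}. Take a basis adapted to $\crit$ and consider the equations
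\[
t^{-s_k}\,\partial_{u_k}\W_\gamma(yt^{\crit})=0,\qquad k=1,\dots,r.
\]
The left sides are series in $t$ with non-negative exponents, whose coefficients are real Laurent polynomials in $y$ and $\gamma$. Modulo $\m$ they are the leading equations. The logarithmic Jacobian matrix of the reduced system is the right side of \eqref{e:reducedhessian}. At $y_0(\gamma)$ its diagonal blocks are positive definite, so it is invertible.

The function $y_0$ is semialgebraic, being the unique positive solution of a polynomial system, and it is analytic by the implicit function theorem. Hensel's lemma gives a unique lift for each $\gamma$. The Jacobian determinant is a unit in the ring of Nash functions, so solving order by order produces Nash coefficients. The exponents lie in the discrete monoid generated by those in the equations. Non-degeneracy follows from Lemma~\ref{l:leading}(2).
\end{proof}

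\begin{defn}[The positive character]
Put $p_+=p_+(1,\dots,1)$ and $\chi_+=\chi_{p_+}$.
\end{defn}

\section{The invariance theorem}\label{s:theorems}

Our main result only involves Gromov--Witten invariants. Theorem~\ref{t:character} is the case where $\psi$ is the identity.

\begin{theorem}\label{t:main}
Let $X$ and $X'$ be compact toric symplectic manifolds. Let $\psi:H^*(X;\Z)\to H^*(X';\Z)$ be an isomorphism of graded rings which respects the orientations, the first Chern classes, the symplectic classes and the three-point genus zero Gromov--Witten invariants. Then $\chi'_+\circ\psi=\chi_+$.
\end{theorem}

Call $[\omega]$ \emph{generic} if $\omega(\alpha)\ne0$ for all non-zero $\alpha\in H_2(X;\Z)$. For such classes we can say more. The following definition makes no use of a toric structure.

\begin{defn}[The growth function of a character]\label{d:F}
Suppose $QH(X)$ is semisimple. For a character $\chi$ let $e_\chi$ be the corresponding primitive idempotent, and put $\theta_\chi=\int_Xe_\chi\in\KK$. For $\rho>0$ let
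\[
\mathcal B(\chi,\rho)=\{\chi'\mid\Val(\chi'(E)-\chi(E))\ge\rho\text{ for all }E\in H^2(X;\C)\}.
\]
Define
\[
F_\chi(\rho)=-\inf\ \Val\Big(\sum_{\chi'\in\mathcal B(\chi,\rho)}\theta_{\chi'}\prod_{j=1}^k\frac{\chi'(E_j)-\chi(E_j)}{t^\rho}\Big),
\]
where the infimum is over all $k\ge0$ and $E_1,\dots,E_k\in H^2(X;\C)$.
\end{defn}

\begin{theorem}\label{t:profile}
Let $X$ be toric with $[\omega]$ generic. Then $QH(X)$ is semisimple. For every critical point $p$, and all but finitely many $\rho>0$,
\[
F_{\chi_p}(\rho)=\sum_{k=1}^r\min\big(s_k(\Val p),\rho\big).
\]
\end{theorem}

The right side, as a function of $\rho$, determines the profile of $\Val p$. So each character $\chi$ has a profile $s(\chi)$ which is computed from $F_\chi$.

\begin{theorem}\label{t:intrinsic}
Let $X$ be toric with $[\omega]$ generic. For every character $\chi\ne\chi_+$, one of the following holds.
\begin{enumerate}
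\item $s(\chi)$ is lexicographically smaller than $s(\chi_+)$.
\item $s(\chi)=s(\chi_+)$, and the leading coefficient of $\chi_+(c_1(X))-\chi(c_1(X))$ has positive real part.
\end{enumerate}
\end{theorem}

At most one character can stand in this relation to all the others. Hence Theorems~\ref{t:profile} and~\ref{t:intrinsic} imply Theorem~\ref{t:main} for generic classes.

\section{Proof of Theorem~\ref{t:profile} and Theorem~\ref{t:intrinsic}}\label{s:generic}

Throughout this section $[\omega]$ is generic. Translating $P$ only changes the coordinate $x$. After a translation avoiding countably many hyperplanes we may therefore assume that $c_1,\dots,c_n$ are linearly independent over $\Q$.

The sums in Definition~\ref{d:F} involve cancellation, so they cannot be estimated term by term. We will deform the equation $G=0$ to $G=t^\rho\lambda$. For general $\lambda$ all solutions have Hessians of the same valuation, and a maximum principle carries the estimate back to $\lambda=0$.

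\subsection{Approximate critical points}
For $0<\rho\le\infty$ call $x\in\U$ \emph{$\rho$-critical} if $\Val G(x)\ge\rho$. Such a point satisfies \eqref{e:leading} for all $\varepsilon<\rho$.

\begin{lemma}\label{l:circuit}
There is a finite set $\E\subset\R_{>0}$, independent of $\rho$, with the following property. Let $x$ be $\rho$-critical, and let $\varepsilon<\rho$ with $I_\varepsilon\neq\emptyset$. Then
\begin{enumerate}
\item the space $R_\varepsilon=\{a\in\C^{I_\varepsilon}\mid\sum a_iv_i\in B_{<\varepsilon}\}$ is the line spanned by $(\bar z_i)_{i\in I_\varepsilon}$, and $\sum_{i\in I_\varepsilon}\bar z_i\ne0$;
\item $\varepsilon\in\E$;
\item $J_\varepsilon(x)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on the levels, together with the following claim: $\varepsilon$ is a rational combination of the $c_i$ of level at most $\varepsilon$, with coefficients determined by the ordered list of non-empty sets $I_{\varepsilon'}$, $\varepsilon'\le\varepsilon$. There are finitely many such lists, so the claim gives (2).

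Let $d=\Val(x)$. The space $R_\varepsilon$ is defined over $\Q$. For rational $a\in R_\varepsilon$ we have
\begin{equation}\label{e:level}
\Big(\sum_{i\in I_\varepsilon}a_i\Big)\varepsilon=\sum_{i\in I_\varepsilon}a_ic_i+\Big\langle\sum_{i\in I_\varepsilon}a_iv_i,d\Big\rangle .
\end{equation}
The last term is a rational combination of the numbers $\langle v_j,d\rangle=\ell_j(d)-c_j$ with $j$ of lower level. By induction it is a rational combination of the $c_j$ of lower level. The $c_i$ are independent, so $\sum a_i=0$ forces $a=0$. Hence $\dim R_\varepsilon\le1$, and non-zero elements of $R_\varepsilon$ have non-zero sum. Since $(\bar z_i)\in R_\varepsilon$ by \eqref{e:leading}, we get (1). Taking $\sum a_i=1$ in \eqref{e:level} proves the claim.

For (3), let $\xi\in\operatorname{Span}_\C\{u_k\mid s_k=\varepsilon\}$ lie in the kernel of the matrix defining $J_\varepsilon$. Then $(\bar z_i\langle v_i,\xi\rangle)_{i\in I_\varepsilon}$ belongs to $R_\varepsilon$. Its sum is zero by \eqref{e:leading}, so it vanishes. Thus $\xi\in B_{\le\varepsilon}^\perp$, which forces $\xi=0$.
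\end{proof}

Taking $\rho=\infty$ and using Lemma~\ref{l:leading}(2), we see that every critical point is non-degenerate. By Theorem~\ref{t:ks}, $QH(X)$ is semisimple.

\begin{lemma}[Rigidity]\label{l:rigid}
Let $x\ne x'$ be $\rho$-critical. Put $\delta=\min_i\Val(z_i(x)-z_i(x'))$, and let $\Delta_i$ be the coefficient of $t^\delta$ in $z_i(x)-z_i(x')$.
\begin{enumerate}
\item For $\varepsilon<\min(\delta,\rho)$ we have $\sum_{i\in I_\varepsilon}\Delta_i=0$.
\item Suppose $z_i(x)$ and $z_i(x')$ have the same leading term whenever one of them has valuation less than $\rho$. Then $\delta\ge\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\varepsilon<\delta$, the indices of level at most $\varepsilon$ are the same for $x$ and $x'$, and for these indices $z_i(x)/z_i(x')\in1+\m$. The map $v\mapsto\log(x^v/x'^v)$ is additive on the group generated by the corresponding $v_i$, so it is given by pairing with some $\xi\in N\otimes\KK$. For these indices,
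\[
z_i(x)-z_i(x')=z_i(x')\big(\exp\langle v_i,\xi\rangle-1\big),
\]
and therefore $\Val\langle v_i,\xi\rangle\ge\delta-\Val z_i(x')$. Let $\xi_0\in N_\C$ be the coefficient of $t^{\delta-\varepsilon}$ in $\xi$. Then $\xi_0\in B_{<\varepsilon}^\perp$, and $\Delta_i=\bar z_i\langle v_i,\xi_0\rangle$ for $i\in I_\varepsilon$. Now pair \eqref{e:leading} with $\xi_0$.

(2) Suppose $\delta<\rho$. If $\Delta_i\neq0$, then $i$ has level less than $\rho$. The leading terms agree, so its level is even less than $\delta$. Let $\varepsilon$ be the largest level of an index with $\Delta_i\neq0$. By Lemma~\ref{l:leading}(3), the coefficient of $t^\delta$ in $G(x)-G(x')$ is $\sum\Delta_iv_i$. This coefficient vanishes, so $(\Delta_i)_{i\in I_\varepsilon}$ is a non-zero element of $R_\varepsilon$. Its sum is zero by (1), contradicting Lemma~\ref{l:circuit}(1).
\end{proof}

\subsection{The residue estimate}
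Fix a critical point $p$ and a number $\rho>0$ outside $\E$. Call an index \emph{low} if its level at $p$ is less than $\rho$, and \emph{high} otherwise. All levels of $p$ lie in $\E$, so high indices have level strictly greater than $\rho$. Let
\[
\CC=\{x\in\U\mid\Val G(x)\ge\rho\text{ and }\Val(z_i(x)-z_i(p))\ge\rho\text{ for all }i\}.
\]
The next lemma is the affinoid form of the classical trace formula for complete intersections; compare \cite{SS}. We identify $M\otimes\OO$ with $\OO^r$, and write $\KK\langle\lambda\rangle$ for the Tate algebra in $r$ variables.

\begin{lemma}\label{l:trace}
The set $\CC$ is an affinoid subdomain of $T$, and $t^{-\rho}G$ is a finite flat map from $\CC$ to the closed unit polydisc. For every analytic function $h$ on $\CC$ there is $S_h\in\KK\langle\lambda\rangle$ such that
\begin{equation}\label{e:trace}
S_h(\lambda)=\sum_{x\in\CC,\ G(x)=t^\rho\lambda}\frac{h(x)}{J(x)}
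\end{equation}
for every $\lambda\in\OO^r$ at which none of the denominators vanishes.
\end{lemma}

\begin{proof}
Choose $0<\rho'<\rho$ with $[\rho',\rho]\cap\E=\emptyset$, and put $\zeta_i=t^{-\rho'}(z_i-z_i(p))$. The fan is smooth and complete, so the $v_i$ generate $M$ as a monoid, and $(\zeta_1,\dots,\zeta_n)$ is a closed embedding of $T$ in affine space. Hence $\mathcal D=\{x\mid\Val\zeta_i(x)\ge0\text{ for all }i\}$ is an affinoid subdomain of $T$ with affinoid generators $\zeta_i$. It lies in $\U$, and $\W$ and the $f_i$ are analytic on it.

Let $x\in\mathcal D$ be $\rho$-critical. For a low index, $\Val z_i(p)<\rho'$, so $z_i(x)$ and $z_i(p)$ have the same leading term. For a high index, $\Val z_i(x)\ge\rho'$, and then $\Val z_i(x)\ge\rho$ by Lemma~\ref{l:circuit}(2). Lemma~\ref{l:rigid}(2) now shows that $x\in\CC$. Thus $\CC=\{x\in\mathcal D\mid\Val G(x)\ge\rho\}$ is affinoid. Its algebra $A$ is a quotient of $\KK\langle\lambda,\zeta\rangle$, with $\lambda$ mapping to $t^{-\rho}G$.

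On $\CC$ we have $\Val\zeta_i\ge\rho-\rho'>0$, so the $\zeta_i$ are topologically nilpotent in $A$ \cite[Section~6.2.3]{BGR}. All but finitely many monomials in the $\zeta_i$ therefore have residue norm less than $1/2$. By successive approximation the remaining monomials span $A$ over $\KK\langle\lambda\rangle$. So the map is finite. It is flat because both rings are regular of pure dimension $r$.

Up to a unit, $J$ is the Jacobian determinant of this map. We are in characteristic zero, so $J$ is not a zero divisor. Define $S_h$ to be the trace of $h/J$, an element of the fraction field of $\KK\langle\lambda\rangle$. After localising at a height one prime of $\KK\langle\lambda\rangle$, the element $J$ generates the different \cite[Chapter~III]{Ser}. So $S_h$ has no pole along that prime. Since $\KK\langle\lambda\rangle$ is normal, it contains $S_h$. Formula \eqref{e:trace} holds because the trace of a finite flat algebra commutes with passing to a fiber.
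\end{proof}

Put $w_i=t^{-\rho}(f_i-f_i(p))$. By Lemma~\ref{l:leading}(3) these functions take values in $\OO$ on $\CC$, and
\begin{equation}\label{e:w}
w_i(x)\equiv t^{-\rho}z_i(x)\pmod\m\qquad\text{for $x\in\CC$ and $i$ high.}
\end{equation}
Write $F=\sum_k\min(s_k(\Val p),\rho)$. Note that $S_h(0)$ is the sum of $h/J$ over the critical points in $\CC$.

\begin{prop}\label{p:estimate}
Let $h$ be an analytic function on $\CC$ with values in $\OO$.
\begin{enumerate}
\item $\Val S_h(0)\ge-F$.
\item There is a homogeneous complex polynomial $Q$, independent of $h$, such that equality holds in (1) whenever $h\equiv cQ(w_1,\dots,w_n)\pmod\m$ on $\CC$ for some $c\in\C^*$. The degree of $Q$ is the number of $k$ with $s_k(\Val p)>\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda\in M_\C$, and let $x\in\CC$ satisfy $G(x)=t^\rho\lambda$. At $x$ the low indices have the same leading terms as at $p$, and the high indices have level at least $\rho$. In particular $B:=B_{<\rho}$ is the same for $x$ and $p$. Lemma~\ref{l:leading}(1) gives
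\begin{equation}\label{e:rholevel}
\sum_{i\in I_\rho}\bar z_iv_i\equiv\lambda\pmod B,
\end{equation}
where $I_\rho$ and $\bar z_i$ refer to $x$.

We impose two Zariski open dense conditions on $\lambda$. First, $\lambda$ should lie in no proper subspace spanned by some of the $v_i$. Then \eqref{e:rholevel} forces $B_{\le\rho}=M_\C$ at $x$, so that $s_k(\Val x)=\min(s_k(\Val p),\rho)$.

For the second condition let
\[
Y=\{y\in T(\C)\mid y^{v_i}=\bar z_i(p)\text{ for all low }i\}.
\]
This is a finite union of cosets of the torus with Lie algebra $B^\perp$, and it contains the leading coefficient of $x$. We require the class of $\lambda$ to be a regular value of each of the finitely many maps
\[
Y\to M_\C/B,\qquad y\mapsto\sum_{i\in I}y^{v_i}v_i,\qquad I\subseteq\{1,\dots,n\}.
\]
For $I=I_\rho$ the Jacobian determinant of this map at the leading coefficient of $x$ is $J_\rho(x)$. So $J_\rho(x)\ne0$.

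By Lemma~\ref{l:leading}(2) and Lemma~\ref{l:circuit}(3), for such $\lambda$ we have
\begin{equation}\label{e:Jgeneric}
J(x)\in t^F(\kappa J_\rho(x)+\m),\qquad\kappa=\prod_{\varepsilon<\rho}J_\varepsilon(p)\in\C^*.
\end{equation}
Hence $t^FS_h(\lambda)\in\OO$ for a Zariski dense set of $\lambda\in M_\C$. The part of lowest order in $t$ of an element of $\KK\langle\lambda\rangle$ is a complex polynomial in $\lambda$. It follows that all coefficients of $t^FS_h$ lie in $\OO$. This proves (1).

For (2), let $u_j$ run through a basis of $N\cap B^\perp$, and put
\[
Q(w)=\det\Big(\sum_{i\text{ high}}w_i\langle v_i,u_j\rangle\langle v_i,u_k\rangle\Big)_{j,k}.
\]
By \eqref{e:w}, $Q(w(x))\equiv J_\rho(x)\pmod\m$ at the points $x$ considered above. So \eqref{e:Jgeneric} gives $t^Fh(x)/J(x)\equiv c/\kappa$ at each of them. Their number is the degree $g$ of the map in Lemma~\ref{l:trace}, and $g\ge1$ because $p\in\CC$. The reduction of $t^FS_h$ modulo $\m$ is thus a polynomial equal to $gc/\kappa$ on a dense set. It takes the same non-zero value at $\lambda=0$.
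\end{proof}

\subsection{Comparison with the Poincar\'e pairing}
The weights $\theta_{\chi_p}$ are not assumed to equal $1/J(p)$. Because of the cancellation in our sums, agreement to leading order at each point would not be enough. We need the ratio to be given by a single polynomial.

\begin{lemma}\label{l:weights}
There is a polynomial $\Theta\in\OO[X_1,\dots,X_n]$, whose constant term is a unit, such that $\theta_{\chi_p}=\Theta(f_1(p),\dots,f_n(p))/J(p)$ for every critical point $p$.
\end{lemma}

\begin{proof}
For $a\in QH(X)$ put $\operatorname{Res}(a)=\sum_p\chi_p(a)/J(p)$, summing over all critical points. Fix one critical point $p_0$, and take $0<\rho<\min\E$. Then every index is high, the set $\CC$ attached to $p_0$ contains all critical points, and $F=r\rho$.

Any $a\in H^*(X;\OO)$ is a quantum polynomial in the $D_i$ with coefficients in $\OO$. Apply Proposition~\ref{p:estimate}(1) to the same polynomial in the $f_i$. We get $\Val\operatorname{Res}(a)\ge-r\rho$. Letting $\rho\to0$ shows that $\operatorname{Res}(a)\in\OO$. By Poincar\'e duality there is $b\in H^*(X;\OO)$ with
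\[
\operatorname{Res}(a)=\int_Xb*a\qquad\text{for all }a\in QH(X).
\]

Now fix $\rho$, and let $a=Q(D_1-f_1(p_0),\dots,D_n-f_n(p_0))$, evaluated with the quantum product. Here $Q$ has degree $r$. By Proposition~\ref{p:estimate}(2), $\Val\operatorname{Res}(a)=r\rho-F=0$. Since $f_i(p_0)\in\m$, the reduction of $a$ modulo $\m$ lies in $H^{2r}(X;\C)$. So the reduction of $b$ has non-zero component in $H^0$, and $b$ is invertible in $H^*(X;\OO)$.

Write $b^{-1}=\Theta(D_1,\dots,D_n)$. The constant term of $\Theta$ is a unit. Finally, $1/J(p)=\operatorname{Res}(e_{\chi_p})=\chi_p(b)\,\theta_{\chi_p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:profile}]
Semisimplicity was shown after Lemma~\ref{l:circuit}. Let $p$ be a critical point and $\rho\notin\E$. By Lemma~\ref{l:leading}(3), a character $\chi_{p'}$ lies in $\mathcal B(\chi_p,\rho)$ if and only if $p'\in\CC$. By Lemma~\ref{l:weights}, the sums in Definition~\ref{d:F} are the numbers $S_h(0)$, where $h$ is $\Theta(f_1,\dots,f_n)$ times a product of complex linear forms in the $w_i$. On $\CC$ the factor $\Theta(f_1,\dots,f_n)$ is congruent modulo $\m$ to a non-zero constant.

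Proposition~\ref{p:estimate}(1) gives $F_{\chi_p}(\rho)\le F$. By Proposition~\ref{p:estimate}(2), the bound is attained by at least one monomial of $Q$.
\end{proof}

\subsection{Locating the positive character}
The following lemma is a version of the successive maximisation in \cite{FOOO1,McD1}. Its proof resembles the uniqueness argument in \cite{JR}, as well as Kohlberg's criterion for the nucleolus of a game \cite{Koh}. It does not use genericity.

\begin{lemma}\label{l:lex}
If $d\ne\crit$, then $s(d)$ is lexicographically smaller than $s(\crit)$.
\end{lemma}

\begin{proof}
Call $i$ \emph{moved} if $\ell_i(d)\ne\ell_i(\crit)$. Let $\varepsilon$ be the least level at $\crit$ of a moved index. Then $d-\crit$ is orthogonal to $B_{<\varepsilon}(\crit)$. Pairing it with the leading equation of $p_+$ gives
\[
\sum_{i\in I_\varepsilon(\crit)}\bar z_i(p_+)\,(\ell_i(d)-\varepsilon)=0 .
\]
The coefficients $\bar z_i(p_+)$ are positive and not all summands vanish. So the least level $\varepsilon'$ at $d$ of a moved index satisfies $\varepsilon'<\varepsilon$.

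Below $\varepsilon'$ the points $d$ and $\crit$ have the same indices at each level. At level $\varepsilon'$ the point $d$ has all the indices that $\crit$ has, and also a moved index $j$. As $\langle v_j,d-\crit\rangle\ne0$, we have $v_j\notin B_{\le\varepsilon'}(\crit)$. Put $k=\dim B_{\le\varepsilon'}(\crit)+1$. The two profiles agree before the $k$-th entry, and $s_k(d)=\varepsilon'<s_k(\crit)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intrinsic}]
Let $\chi=\chi_p$ with $p\ne p_+$. If $\Val p\ne\crit$, then (1) holds by Theorem~\ref{t:profile} and Lemma~\ref{l:lex}.

Suppose $\Val p=\crit$. Since $p$ is not positive, $\bar z_i(p)\ne\bar z_i(p_+)$ for some $i$. Let $\varepsilon$ be the least level of such an index. By Lemma~\ref{l:circuit}(1) there is $\kappa\neq1$ with $\bar z_i(p)=\kappa\bar z_i(p_+)$ for all $i\in I_\varepsilon$. The rational line $R_\varepsilon$ contains a positive vector. So there are positive integers $a_i$, $i\in I_\varepsilon$, such that $\sum a_iv_i$ is an integer combination of the $v_j$ of lower level. Then $\prod_{i\in I_\varepsilon}\bar z_i^{\,a_i}$ is the same for $p$ and $p_+$, which shows that $\kappa$ is a root of unity.

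Apply Lemma~\ref{l:rigid} to $x=p_+$ and $x'=p$, with $\rho=\varepsilon$. Part (2) gives $\delta=\varepsilon$. Part (1) shows that the indices of level below $\varepsilon$ contribute nothing to $\sum_i\Delta_i$. By Lemma~\ref{l:leading}(3),
\[
\chi_+(c_1(X))-\chi_p(c_1(X))=\sum_i\big(f_i(p_+)-f_i(p)\big)\in t^\varepsilon\Big((1-\kappa)\sum_{i\in I_\varepsilon}\bar z_i(p_+)+\m\Big).
\]
Since $\operatorname{Re}(1-\kappa)>0$, this proves (2).
\end{proof}

\begin{example}
Let $X$ be the product of a sphere of area $2\sigma$ with the blow-up of $\C P^2$ at a point. Give a line area $1$ and the exceptional curve area $a$. Assume $0<\sigma<a<1/3$, with $1,a,\sigma$ independent over $\Q$. There are eight characters, and all eight eigenvalues of $c_1(X)$ have valuation $\sigma$. Six characters lie over the central fiber and have profile $(\sigma,\frac13,\frac13)$. The other two have profile $(\sigma,a,a)$. The growth functions separate the two kinds as soon as $\rho>a$.
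\end{example}

\section{Arbitrary symplectic classes and the proof of Theorem~\ref{t:main}}\label{s:general}

Now let $[\omega]$ be arbitrary. The ring $QH(X)$ need not be semisimple, and critical points may collide as $[\omega]$ varies. The positive critical point, however, moves analytically.

Choose a basis $E_1,\dots,E_b$ of $H^2(X;\Z)$ and integers $k_{ai}$ with $E_a=\sum_ik_{ai}D_i$. For $q\in\R_{>0}^b$ put $\gamma_i=\prod_aq_a^{k_{ai}}$. Let $\mathcal N$ be the ring of Nash functions on $\R_{>0}^b$. By Proposition~\ref{p:positive} we can expand
\begin{equation}\label{e:phi}
\sum_ik_{ai}\,f_{i,\gamma}(p_+(\gamma))=\sum_\nu\varphi_{a,\nu}(q)\,t^\nu,\qquad\varphi_{a,\nu}\in\mathcal N .
\end{equation}
At $q=(1,\dots,1)$ this series is $\chi_+(E_a)$.

Fix $\eta_1,\dots,\eta_b\in\R$ linearly independent over $\Q$, and put $\omega_\sigma=[\omega]+\sigma\sum\eta_aE_a$. For small $\sigma>0$ this is a K\"ahler class for the given fan, and it is generic for all but countably many $\sigma$. Let $X_\sigma$ be the corresponding toric manifold, with positive character $\chi_{+,\sigma}$. Its potential is obtained from $\W_\gamma$ by substituting $q_a=t^{\sigma\eta_a}$.

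The same substitution makes sense in Nash functions. The series in $\KK$ with real coefficients form a real closed field, and semialgebraic functions extend to it by the Tarski--Seidenberg principle \cite[Chapter~5]{BCR}. This gives a ring homomorphism $\mathcal N\to\KK$, $\varphi\mapsto\varphi(t^{\sigma\eta})$, which takes positive functions to positive series. It is injective. Indeed, the zero set of a non-zero Nash function on $\R_{>0}^b$ lies in a real algebraic hypersurface, while the $t^{\sigma\eta_a}$ are algebraically independent over $\R$. Moreover $t\mapsto t^\sigma$ defines an automorphism of the ordered field, so
\begin{equation}\label{e:Osigma}
\Val\varphi(t^{\sigma\eta})=\sigma\Val\varphi(t^\eta)=O(\sigma)\qquad\text{for fixed }\varphi\ne0 .
\end{equation}

\begin{lemma}\label{l:perturb}
Fix $\Lambda>\max_i\max_P\ell_i$. For all sufficiently small $\sigma>0$ with $\omega_\sigma$ generic,
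\[
\chi_{+,\sigma}(E_a)\equiv\sum_{\nu<2\Lambda}\varphi_{a,\nu}(t^{\sigma\eta})\,t^\nu\pmod{t^\Lambda\OO}.
\]
Moreover the tropical critical point of $X_\sigma$ is $\crit+O(\sigma)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the ring of finite sums $\sum_{\nu\ge0}\varphi_\nu t^\nu$ with $\varphi_\nu\in\mathcal N$, and let $\operatorname{ev}:\mathcal A\to\KK$ be the substitution $q=t^{\sigma\eta}$. For a series with coefficients in $\mathcal N$ and non-negative exponents, let $[\,\cdot\,]\in\mathcal A$ denote the sum of its terms of exponent less than $2\Lambda$.

Write $p_+(\gamma)=yt^{\crit}$ with $y=(y_1,\dots,y_r)$, and put
\[
x_\sigma=(\operatorname{ev}[y_1],\dots,\operatorname{ev}[y_r])\,t^{\crit}.
\]
The constant term of each $y_k$ is a positive Nash function. By \eqref{e:Osigma}, for small $\sigma$ the point $x_\sigma$ is positive and has valuation $\crit+O(\sigma)$. So it lies in the domain $\U$ of $X_\sigma$, and all its levels are less than $\Lambda$. Since $[y_k][y_k^{-1}]-1\in t^{2\Lambda}\mathcal A$, the elements $(\operatorname{ev}[y_k])^{-1}$ and $\operatorname{ev}[y_k^{-1}]$ differ by a series of valuation at least $2\Lambda-O(\sigma)$.

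Let $f_i^\sigma$ be the functions $f_i$ for $X_\sigma$. For small $\sigma$ the class $\omega_\sigma-\frac12[\omega]$ is K\"ahler. So the corrections with $\omega(\alpha)\ge2\Lambda$ have valuation at least $\Lambda$ at $x_\sigma$. They also contribute nothing to $[f_{i,\gamma}(p_+(\gamma))]$. The finitely many other terms form a Laurent polynomial in $y$ with coefficients in $\mathcal A$. By \eqref{e:Osigma} we conclude that, for small $\sigma$,
\begin{equation}\label{e:approx}
f_i^\sigma(x_\sigma)\equiv\operatorname{ev}\,[f_{i,\gamma}(p_+(\gamma))]\pmod{t^\Lambda\OO}.
\end{equation}

Now $\sum_i[f_{i,\gamma}(p_+(\gamma))]\,v_i=0$. Hence $x_\sigma$ is $\Lambda$-critical for $X_\sigma$, and it satisfies the leading equations at all its levels. By Theorem~\ref{t:JR} it has the same leading term as the positive critical point $p_{+,\sigma}$ of $X_\sigma$. This proves the last assertion. Lemma~\ref{l:rigid}(2) and Lemma~\ref{l:leading}(3), applied to $X_\sigma$, give $f_i^\sigma(p_{+,\sigma})\equiv f_i^\sigma(x_\sigma)\pmod{t^\Lambda\OO}$. Combine this with \eqref{e:approx} and \eqref{e:phi}.
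\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Identify the cohomology of $X$ and $X'$ by $\psi$, and use the same $E_a$ and $\eta_a$ for both. Let $\varphi'_{a,\nu}$ be the coefficients in \eqref{e:phi} for $X'$. Suppose $\chi_+\ne\chi'_+$. Since $H^2$ generates the quantum cohomology, $\chi_+(E_a)\ne\chi'_+(E_a)$ for some $a$. Let $\nu_0$ be the least exponent for which the functions $\varphi_{a,\nu_0}$ and $\varphi'_{a,\nu_0}$ differ.

Apply Lemma~\ref{l:perturb} to both manifolds, with a common $\Lambda>\nu_0$. Together with \eqref{e:Osigma} it shows that
\[
\Val\big(\chi_{+,\sigma}(E_a)-\chi'_{+,\sigma}(E_a)\big)=\nu_0+O(\sigma)<\infty
\]
for small $\sigma$ with $\omega_\sigma$ generic. But Gromov--Witten invariants are unchanged under deformation of the symplectic form, so $X_\sigma$ and $X'_\sigma$ satisfy the hypotheses of the theorem. The generic case gives $\chi_{+,\sigma}=\chi'_{+,\sigma}$, a contradiction.
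\end{proof}

\begin{cor}\label{c:numerical}
Symplectomorphic compact toric manifolds have the same profile $s(\crit)$.
\end{cor}

\begin{proof}
For generic classes this follows from Theorems~\ref{t:profile} and~\ref{t:main}. The profile $s(d)$ is continuous in $d$ and the $c_i$. So the general case follows from the last assertion of Lemma~\ref{l:perturb} by letting $\sigma\to0$.
\end{proof}

\section{Applications in symplectic toric geometry}\label{s:symplectic}

Let $(X,\omega)$ be a closed connected symplectic manifold which admits a toric structure. By Proposition~\ref{p:positive} and Theorem~\ref{t:ks}, the character $\chi_+$ is the projection to a field factor of $QH(X)$. Let $e_+$ be the unit of this factor, and put $\zeta_+=\zeta_{e_+}$.

\begin{cor}\label{c:quasistate}
The quasi-state $\zeta_+$ and the Calabi quasimorphism of $e_+$ depend only on $(X,\omega)$, and are invariant under all symplectomorphisms of $X$. The central fiber of every toric structure is superheavy for $\zeta_+$.
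\end{cor}

\begin{proof}
By Theorem~\ref{t:character}, $e_+$ is independent of the toric structure. Theorem~\ref{t:main} with $\psi=\phi^*$ shows that every symplectomorphism $\phi$ fixes $e_+$. Invariance then follows from the naturality of spectral invariants. The last statement is Theorem~\ref{t:heavy} for $p=p_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intersect}]
Suppose two central fibers $L$ and $L'$ were disjoint. Choose a continuous function $H$ equal to $0$ on $L$ and to $1$ on $L'$. By Corollary~\ref{c:quasistate} and \eqref{e:superheavy}, $\zeta_+(H)$ would equal both $0$ and $1$. For the second statement, observe that $\phi(L)$ is the central fiber of the toric structure with moment map $\mu\circ\phi^{-1}$.
\end{proof}

\begin{cor}\label{c:characterise}
For an interior point $d$ of $P$ the following are equivalent.
\begin{enumerate}
\item $d=\crit$.
\item $\mu^{-1}(d)$ is superheavy for $\zeta_+$.
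\item For every compact toric manifold $X'$ with central fiber $L'$, no symplectomorphism of $X\times X'$ displaces $\mu^{-1}(d)\times L'$.
\end{enumerate}
\end{cor}

\begin{proof}
Two superheavy sets intersect, so (1) and (2) are equivalent by Corollary~\ref{c:quasistate}. The Laurent polynomial of a product is the sum of those of its factors. Hence the central fiber of a product is the product of the central fibers, and (1) implies (3) by Theorem~\ref{t:intersect}. If $d\ne\crit$, take $X'=X$. Exchanging the two factors displaces $\mu^{-1}(d)\times L'$.
\end{proof}

\begin{example}\label{ex:swap}
Let $0<a<1/3$, and let $P$ be defined by
\[
d_1\ge0,\quad d_2\ge0,\quad 1-d_1-d_2\ge0,\quad d_1+d_2-a\ge0,\quad 1-d_1-a\ge0 .
\]
This is a blow-up of $\C P^2$ at two points. At $d=(a,a)$ the terms of lowest level are $t^a(y_1+y_2+y_1y_2)$, with the non-degenerate critical point $(-1,-1)$. By Hensel's lemma and Theorem~\ref{t:heavy} the fiber over $(a,a)$ is superheavy for some $\zeta_e$, so no Hamiltonian diffeomorphism displaces it. However, the symmetry $(d_1,d_2)\mapsto(1-d_1-d_2,d_2)$ of $P$ lifts to a symplectomorphism, which carries this fiber to the disjoint fiber over $(1-2a,a)$.
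\end{example}

\begin{remark}
The factor $X'$ in Corollary~\ref{c:characterise}(3) cannot be omitted. A small one-point blow-up of $\C P^2$ has connected symplectomorphism group \cite{AM}. So its non-central non-displaceable fiber is not displaced by any symplectomorphism either.
\end{remark}

\end{document}
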